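# Uniqueness of the parameters of interfering resonances with energy-dependent widths

Claude

*Autonomous unpublished manuscript*

**Abstract**

The recovery of the parameters of any number of interfering resonances from a cross section is considered. The solution is proved to be unique, with no exceptional parameter values, for resonances of distinct masses with a common non-algebraic width law, such as three-pion phase space. The same is proved for Gounaris–Sakurai amplitudes. For the S-wave law, $n$ resonances can still have $2^{\lfloor (n-1)/2\rfloor}$ equivalent solutions. For narrow resonances with any smooth widths, the leading term of the mean $\chi^2$ excess of every false solution is derived.

## 1. Introduction

A fit with several interfering resonances usually has several minima of nearly equal depth. For constant widths this is understood. Bukin [1] found two solutions for two resonances and conjectured $2^{n-1}$ for $n$ resonances (see also [2, 3]). Malyshev [4] and Bai and Chen [5] obtained them all by reflecting the zeros of the amplitude in the real axis.

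Less is known when the widths depend on energy. In [1] uniqueness was derived for two resonances with $\Gamma\propto(s-s_0)^{3/4}$. It was then asserted that energy dependence removes the degeneracy for any $n$, although only slightly for narrow resonances. A criterion for a second solution was given in [2] for two amplitudes, and in [4] for any number of them. For $n\ge3$ the latter asks for an unknown auxiliary function, and it was solved only for constant widths. The positions of the false minima were estimated in [4]. Their depths are known from simulations [1, 4] and from particular fits [6].

The present paper examines both parts of the assertion of [1] analytically, for arbitrary $n$. We write $M_k=m_k^2$ and drop any known common factor of the cross section. The subscript $x$ marks a competing solution. A bar over a polynomial conjugates its coefficients.

## 2. Non-algebraic energy dependence of resonance width

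Let the cross section be $\sigma=|F|^2$, with

$$
F(s)=B(s)+\sum_{k=1}^n\frac{A_k}{s-M_k+i\gamma_k g(s)} . \tag{1}
$$

Here $n\ge1$, $M_1<\dots<M_n$, $\gamma_k>0$, and the couplings $A_k$ are non-zero complex numbers. The background $B$ is a complex polynomial, possibly zero. The function $g$ is positive on the measured interval $I$. We assume that it is *non-algebraic*: no non-zero polynomial in two variables vanishes at all points $(s,g(s))$, $s\in I$.

Suppose that $|F_x|=|F|$ on $I$, where $F_x$ has the same form, with its own number of resonances and its own background.

### 2.1. Masses, widths and moduli of couplings

After the denominators are cleared, $|F|^2=|F_x|^2$ is a polynomial relation between $s$ and $g$. It must therefore hold with $ig$ replaced by an independent variable $h$. Thus the rational function

$$
\Big[B+\sum_k\frac{A_k}{s-M_k+\gamma_kh}\Big]\Big[\bar B+\sum_j\frac{\bar A_j}{s-M_j-\gamma_jh}\Big] \tag{2}
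$$

is the same for both solutions.

Multiply (2) by $s-M_k+\gamma_kh$ and put $s=M_k-\gamma_kh$. All widths are positive, so no denominator of the second bracket vanishes identically on this line, for either solution. We get

$$
A_k\Big[\bar B(M_k-\gamma_kh)+\sum_j\frac{\bar A_j}{M_k-M_j-(\gamma_k+\gamma_j)h}\Big]. \tag{3}
$$

Only the term $j=k$ is singular at $h=0$, and its residue is $-|A_k|^2/(2\gamma_k)\ne0$. The same operation applied to the competing solution must then give a non-zero result, so that solution also contains the pair $(M_k,\gamma_k)$.

Exchanging the roles of the solutions, we see that their masses and widths coincide. Equality of the residues gives

$$
A_{kx}=u_kA_k,\qquad |u_k|=1 .
$$

Now equate the two expressions (3) and separate the polynomial part from the pole part. For every $k$,

$$
B_x=u_kB,\qquad
\sum_j\frac{(1-u_k\bar u_j)\,\bar A_j}{M_k-M_j-(\gamma_k+\gamma_j)h}=0 . \tag{4}
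$$

### 2.2. Relative phases

Different terms of (4) may have a common pole, so they need not vanish separately. We shall use an elementary property of Cauchy matrices.

Let $J,K$ be non-empty finite index sets. Let the numbers $a_j$ be distinct, let the $b_k$ be distinct, and let all $a_j+b_k$, $c_j$, $d_k$ be non-zero. Then the system

$$
\sum_{j\in J}\frac{c_j}{a_j+b_k}=0\quad(k\in K),\qquad
\sum_{k\in K}\frac{d_k}{a_j+b_k}=0\quad(j\in J) \tag{5}
$$

cannot hold. Indeed, $\sum_jc_j/(a_j+z)$ has at most $|J|-1$ zeros, so the first group of equations requires $|K|<|J|$. The second group likewise requires $|J|<|K|$.

Assume that the $u_k$ are not all equal. As in Kelly's proof of the Sylvester–Gallai theorem, we choose an extremal pair:

$$
t=\min_{u_j\ne u_k}\frac{|M_k-M_j|}{\gamma_k+\gamma_j}>0 .
$$

For a minimizing pair with $M_k>M_j$, put $s_*=M_k-\gamma_kt=M_j+\gamma_jt$. Define

$$
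K=\{k:\ M_k-\gamma_kt=s_*\},\qquad J=\{j:\ M_j+\gamma_jt=s_*\}.
$$

For two different elements $k,k'$ of $K$,

$$
0<|M_k-M_{k'}|=t\,|\gamma_k-\gamma_{k'}|<t\,(\gamma_k+\gamma_{k'}).
$$

Hence $\gamma_k\ne\gamma_{k'}$, and the minimality of $t$ forces $u_k=u_{k'}$. The same holds in $J$. So $u$ is constant on $K$ and constant on $J$, and the two constants differ.

In equation (4) with number $k\in K$, the terms with a pole at $h=t$ are exactly those with $j\in J$. In the equation with number $j\in J$, the terms with a pole at $h=-t$ are exactly those with index in $K$. In each case the factor $1-u\bar u$ is common to these terms and is non-zero. Vanishing of the residues gives

$$
\sum_{j\in J}\frac{\bar A_j}{\gamma_j+\gamma_k}=0\quad(k\in K),\qquad
\sum_{k\in K}\frac{\bar A_k}{\gamma_j+\gamma_k}=0\quad(j\in J).
$$

This is the impossible system (5). So all $u_k$ are equal, and we have proved the following.

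**Result 1.** *If $g$ is non-algebraic, the modulus of (1) on an arbitrarily short interval determines $n$, all masses and all widths. It determines the couplings and the background up to one common phase. This holds for every admissible set of parameters.*

The condition on the masses cannot simply be dropped. If all $M_k=M$ and $B=0$, then $gF=\sum_kA_k/(z+i\gamma_k)$ with real $z=(s-M)/g$, and the constant-width ambiguity returns.

### 2.3. Three-particle phase space

In [1] a power law was introduced as a substitute for the three-pion phase space. Let us check that the phase space itself is covered by Result 1.

Take three particles of unit mass, and let $s_1,s_2,s_3$ be the squared pair masses. The Dalitz region is [7]

$$
s_1+s_2+s_3=s+3,\qquad s_i>0,\qquad s_1s_2s_3>(s-1)^2 .
$$

Up to a constant and a power of $s$, the width is

$$
S_l(s)=\int\big[s_1s_2s_3-(s-1)^2\big]^l\,ds_1ds_2 .
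$$

Here $l=0$ for a constant matrix element. For a vector meson decay with squared matrix element proportional to $|\mathbf p_1\times\mathbf p_2|^2$, we have $l=1$.

Let $\alpha(z)$ be the area $\int dv_1dv_2$ of the part of the triangle $v_i>0$, $v_1+v_2+v_3=1$ where $v_1v_2v_3>z$. This function is analytic for $0<z<1/27$. Rescaling gives

$$
S_0=(s+3)^2\alpha(z),\qquad S_1=(s+3)^5\int_z^{1/27}\alpha(z')\,dz',\qquad z=\frac{(s-1)^2}{(s+3)^3}.
$$

The largest $v_i$ lies between $1/3$ and $1$. Also, the part of a fixed square $[0,c]^2$ where $v_1v_2<z$ has area of order $z\ln(1/z)$. So $\tfrac12-\alpha(z)$ lies between two positive multiples of $z\ln(1/z)$ as $z\to0$.

A non-zero algebraic function behaves as a power of $z$ in this limit. Hence $\alpha$ is non-algebraic, and by analyticity this is true on every subinterval. Its integral is also non-algebraic, because derivatives of algebraic functions are algebraic. Since $s$ and $z$ are algebraically related, both $S_0$ and $S_1$ are non-algebraic.

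For such analytic laws finitely many energies suffice. By Theorem 2 of [8], if a function is real-analytic in an interval variable and in $r$ parameters, then almost every set of $2r+1$ points separates all parameter values that give different functions. With $n$ fixed, $B=0$ and $A_1>0$, we have $r=4n-1$. So exact data at almost any $8n-1$ energies identify every set of parameters.

## 3. Gounaris–Sakurai resonance amplitude

The two-pion phase space is algebraic. However, the $\rho$ family is usually described by the Gounaris–Sakurai propagator [9], which includes a dispersive term:

$$
D_k=M_k-s+\gamma_k\big[r(s)-r(M_k)-r'(M_k)(s-M_k)-iq(s)\big].
$$

With $s_0=4m_\pi^2$ and $\sqrt s=2m_\pi\cosh\xi$,

$$
q=\frac{m_\pi^2\sinh^3\xi}{2\cosh\xi},\qquad r=\frac2\pi\,\xi\,q .
$$

We take $M_k>s_0$ and $\gamma_k>0$, and require only that the pairs $(M_k,\gamma_k)$ be distinct. Write $D_k=\gamma_k(\ell_k+r-iq)$, where $\ell_k(s)$ is a real linear function. Absorbing constants into the couplings, we have

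$$
F=B(s)+\sum_{k=1}^n\frac{A_k}{\ell_k(s)+r(s)-iq(s)},\qquad n\ge1,\quad A_k\ne0, \tag{6}
$$

where $B$ is again a complex polynomial.

The function $\ell_k$ determines the mass and the width. Indeed, with $T=\tanh\xi$,

$$
r'(s)=\frac{\xi T(3-T^2)+T^2}{8\pi},
$$

which increases with $s$. So $\ell_k+r$ is strictly convex and has at most one zero with negative slope. This zero is $M_k$, and the slope there is $-1/\gamma_k$.

Let $|F_x|=|F|$ on an interval above threshold. Merge the two lists of functions $\ell_k$ into one, assigning zero couplings where necessary, and put

$$
H_{kj}=A_k\bar A_j-A_{kx}\bar A_{jx}.
$$

Both $s$ and $q$ are rational in $e^\xi$, while $\xi$ is not an algebraic function of $e^\xi$. So $r$ can be treated as an independent variable in $|F|^2=|F_x|^2$. The residue at $r=-\ell_k+iq$ gives

$$
A_k\bar B-A_{kx}\bar B_x+\sum_j\frac{H_{kj}}{\ell_j-\ell_k+2iq}=0 .
$$

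This is an identity between rational functions of $e^\xi$, so we may take $\xi$ imaginary, with $0<|\xi|<\pi/2$. For $0<s<s_0$ and for both signs we obtain

$$
A_k\bar B-A_{kx}\bar B_x+\sum_j\frac{H_{kj}}{\ell_j-\ell_k\pm h(s)}=0,\qquad h(s)=\frac{(s_0-s)^{3/2}}{4\sqrt s}. \tag{7}
$$

As $s\to s_0$, the term $j=k$ is $\pm H_{kk}/h$, while all other terms are $O\big((s_0-s)^{-1}\big)$. Hence $H_{kk}=0$. The two lists therefore coincide, and $A_{kx}=u_kA_k$ with $|u_k|=1$. In particular $H_{kj}=A_k\bar A_j(1-u_k\bar u_j)$.

Assume that the $u_k$ are not all equal. For each pair with $u_j\ne u_k$ we have $|\ell_j-\ell_k|>h$ just below $s_0$, and $|\ell_j-\ell_k|<h$ near $s=0$. Let $s_*$ be the largest point of $(0,s_0)$ where equality holds for some such pair. At $s_*$ all such pairs satisfy $|\ell_j-\ell_k|\ge h>0$.

Choose such a pair $j_0,k_0$ with $\ell_{k_0}-\ell_{j_0}=h$ at $s_*$, and define

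$$
J=\{j:\ \ell_j(s_*)=\ell_{j_0}(s_*)\},\qquad K=\{k:\ \ell_k(s_*)=\ell_{k_0}(s_*)\}.
$$

By the last inequality, $u$ is constant on $J$ and on $K$, and the two constants differ. Within each set the slopes $a_j$ of the functions $\ell_j$ are distinct.

Take (7) with $k\in K$ and the upper sign. The terms singular at $s_*$ are those with $j\in J$, and their denominators have derivatives $a_j-a_k+h'(s_*)$. At most one of these numbers can vanish. If one did, that term would have a multiple pole which nothing could cancel. So all these poles are simple.

Now take the residues of these equations, and of the equations with numbers $j\in J$ and the lower sign. They give

$$
\sum_{j\in J}\frac{\bar A_j}{a_j-a_k+h'(s_*)}=0\quad(k\in K),\qquad
\sum_{k\in K}\frac{\bar A_k}{a_j-a_k+h'(s_*)}=0\quad(j\in J).
$$

This is again the system (5). So all $u_k$ equal one number $u$, and (7) then gives $B_x=uB$.

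**Result 2.** *The modulus of the Gounaris–Sakurai sum (6), on any interval above threshold, determines $n$, all masses and all widths. It determines the couplings and the background up to one common phase. This holds for every admissible set of parameters, including those with equal masses.*

## 4. S-wave resonance width

Let us now show that energy dependence alone does not ensure uniqueness. Take (1) with $B=0$ and the S-wave law $g=\rho=\sqrt{s-s_0}$.

In arbitrary energy units, choose $n\ge3$ distinct numbers $\gamma_k\in(0,1)$ and the distinct masses $M_k=s_0+1-\gamma_k$. The denominators become

$$
D_k=\rho^2-1+\gamma_k(1+i\rho)=(1+i\rho)(v+\gamma_k),\qquad v=\frac{\rho^2-1}{1+i\rho}.
$$

Since $v+1=i\rho(1-i\rho)/(1+i\rho)$, the ratio

$$
\frac{v+1}{v^2}=\frac{i\rho\,(1+\rho^2)}{(\rho^2-1)^2}
$$

is purely imaginary in the physical region. Therefore $|v^2+t(v+1)|=|v^2-t(v+1)|$ for every real $t$.

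Put $n'=\lfloor(n-1)/2\rfloor$. Choose distinct positive numbers $t_1,\dots,t_{n'}$, different from all $\gamma_k^2/(1-\gamma_k)$, and choose signs $\eta_i=\pm1$. Since $2n'<n$, partial fractions in $v$ give

$$
\frac{\prod_i\big[v^2+\eta_it_i(v+1)\big]}{(1+i\rho)\prod_k(v+\gamma_k)}=\sum_{k=1}^n\frac{A_k}{D_k},\qquad
A_k=\frac{\prod_i\big[\gamma_k^2+\eta_it_i(1-\gamma_k)\big]}{\prod_{j\ne k}(\gamma_j-\gamma_k)}\ne0 . \tag{8}
$$

The modulus of the left side does not depend on the signs. Different signs give different monic numerators, so the corresponding sets of couplings are not proportional.

For example, take $\gamma_k=0.1,\,0.2,\,0.3$ and $M_k-s_0=0.9,\,0.8,\,0.7$. With $t_1=1$, and after multiplication by 2, formula (8) gives the couplings $(91,-168,79)$ and $(-89,152,-61)$. Their cross sections are identical.

**Result 3.** *For every $n\ge3$ there are $n$ S-wave resonances with distinct masses whose cross section has at least $2^{\lfloor(n-1)/2\rfloor}$ inequivalent exact solutions.*

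These resonances overlap, but their widths can be arbitrarily small compared with the distance to threshold.

## 5. Narrow resonances

A unique solution may still be hard to select in a fit. Let us calculate how far the false minima lie above the true one. Take $n\ge2$ and

$$
F=\sum_{k=1}^n\frac{A_k}{D_k},\qquad D_k=y_k+i\varepsilon G_k(s),\qquad y_k=s-M_k,\qquad G_k=\gamma_kg_k(s),
$$

and let $\varepsilon\to0$. The $g_k$ are arbitrary fixed positive $C^2$ functions on a compact interval $I$, and they may differ between resonances.

All parameters $\theta=(M_k,\gamma_k,A_k)$ are free in the fit. Admissible values have ordered masses in the interior of $I$, $\gamma_k>0$ and $A_k\ne0$. The common phase is removed by taking $A_1>0$.

Let the expected number of events in $ds$ be $L\,w(s)\sigma(s)\,ds$, where the fixed profile $w$ is continuous and positive on $I$. We use the Poisson likelihood $\chi^2$ of [1]. Its mean excess at a trial point $\theta_x$ over the true point $\theta$ is

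$$
\Delta(\theta_x)=2L\int_Iw\Big(\sigma_x-\sigma-\sigma\ln\frac{\sigma_x}{\sigma}\Big)ds . \tag{9}
$$

### 5.1. Depth of the false minima

Introduce the polynomials

$$
\Pi=\prod_ky_k,\qquad N=\sum_kA_k\prod_{l\ne k}y_l .
$$

Assume that $N$ has $n-1$ zeros $\lambda_i$, and that the $2n-2$ numbers $\lambda_i,\bar\lambda_i$ are all distinct. This is the case with the full number $2^{n-1}$ of solutions at $\varepsilon=0$.

Reflecting the zeros with indices in a set $\Lambda$ gives a polynomial $N^\Lambda$ and the couplings [4, 5]

$$
A_k^\Lambda=A_k\prod_{i\in\Lambda}\frac{M_k-\bar\lambda_i}{M_k-\lambda_i}.
$$

Let $\theta^\Lambda$ be the point with these couplings, up to the common phase, and with the true masses and widths. Define

$$
T_{jk}=\operatorname{Im}\big(A_j^\Lambda\bar A_k^\Lambda-A_j\bar A_k\big),\qquad
W_j(s)=\frac{G_j(s)-G_j(M_j)}{s-M_j},
$$

$$
Y_\Lambda(s)=2\sum_{j\ne k}T_{jk}\,W_j(s)\prod_{l\ne j,k}y_l . \tag{10}
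$$

Write $F=N_\varepsilon/\prod_kD_k$. We have $|D_l|^2=y_l^2+O(\varepsilon^2)$ and

$$
D_k\bar D_j=y_jy_k+i\varepsilon(G_ky_j-G_jy_k)+O(\varepsilon^2).
$$

Therefore, uniformly on $I$,

$$
|N_\varepsilon|^2=|N|^2+2\varepsilon\sum_{j\ne k}\operatorname{Im}(A_j\bar A_k)\,G_j\,y_k\prod_{l\ne j,k}y_l^2+O(\varepsilon^2).
$$

Take a trial point with the true masses and widths, and with couplings $A_k^\Lambda+\varepsilon a_k$. Then $\nu=\sum_ka_k\prod_{l\ne k}y_l$ is an arbitrary complex polynomial of degree at most $n-1$. Using $|N^\Lambda|=|N|$ and $G_j=G_j(M_j)+y_jW_j$, we find

$$
|N_{\varepsilon x}|^2-|N_\varepsilon|^2=\varepsilon\Big[\Pi\,Y_\Lambda+P+2\operatorname{Re}\big(\overline{N^\Lambda}\,\nu\big)\Big]+O(\varepsilon^2),
$$

where $P$ is a real polynomial of degree at most $2n-3$ that does not depend on $\nu$.

The polynomials $N^\Lambda$ and $\overline{N^\Lambda}$ have no common zero. So the real-linear map

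$$
\nu\mapsto\operatorname{Re}\big(\overline{N^\Lambda}\,\nu\big) \tag{11}
$$

has the one-dimensional kernel $\nu=icN^\Lambda$, $c$ real. By counting dimensions, its image consists of all real polynomials of degree at most $2n-2$. Hence, for any real polynomial $R$ of degree at most $n-2$, we can choose $\nu$ so that

$$
\sigma_x-\sigma=\frac{\varepsilon\,\Pi\,(Y_\Lambda-R)+O(\varepsilon^2)}{\prod_k|D_k|^2}. \tag{12}
$$

Since $N$ has no real zeros, $\sigma_x/\sigma=1+O(\varepsilon)$ uniformly. Thus

$$
\Delta=L\,\big(1+O(\varepsilon)\big)\int_I w\,\frac{(\sigma_x-\sigma)^2}{\sigma}\,ds .
$$

The ratio $|\Pi|/\prod|D_k|$ is at most 1 and tends to 1 almost everywhere. The remainder $O(\varepsilon^2)/\prod|D_k|$ has $L^2$ norm $O(\varepsilon^{3/2})$. By dominated convergence, the best choice of $R$ gives $\Delta=L\varepsilon^2(Q_\Lambda+o(1))$, where

$$
\boxed{\;Q_\Lambda=\min_{\deg R\le n-2}\ \int_I\frac{w\,(Y_\Lambda-R)^2}{|N|^2}\,ds\;} \tag{13}
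$$

Appendix A proves that no other variation of the parameters, including the masses and widths, lowers this leading term. It completes the proof of the following statement.

**Result 4.** *Let $\Theta$ be a compact set of admissible parameters containing disjoint open neighbourhoods $U_\Lambda$ of all the points $\theta^\Lambda$. For sufficiently small $\varepsilon$:*

1. *On $\Theta$ outside these neighbourhoods, $\Delta\ge cL$, with $c>0$ independent of $\varepsilon$.*
2. *In each $U_\Lambda$ the function $\Delta$ attains its minimum, which equals $L\varepsilon^2(Q_\Lambda+o(1))$.*
3. *In $U_\varnothing$ it vanishes only at the true point.*

### 5.2. Required statistics

For two resonances $T_{12}=-2\operatorname{Im}(A_1\bar A_2)$, and (13) becomes

$$
Q=16\,\big[\operatorname{Im}(A_1\bar A_2)\big]^2\,\min_c\int_I\frac{w\,(W_1-W_2-c)^2}{|A_1y_2+A_2y_1|^2}\,ds .
$$

For any $n$, widths linear in $s$ give constant $W_j$, and hence $Q_\Lambda=0$. This agrees with the known equivalence of linearly running and constant widths [10]. Only the curvature of the widths separates the solutions at this order.

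Now let all $g_k$ equal one function $g$ that is not rational, for example $(s-s_0)^{3/4}$. Then $Y_\Lambda=gZ+Z_0$ with rational $Z$ and $Z_0$, so $Q_\Lambda>0$ whenever $Z\not\equiv0$. The residue of $Z$ at $M_j$ is a non-zero multiple of

$$
\sum_{k\ne j}\frac{T_{jk}}{M_j-M_k}=2|A_j|^2\sum_{i\in\Lambda}\frac{\operatorname{Im}\lambda_i}{|M_j-\lambda_i|^2}. \tag{14}
$$

To check this equality, take the imaginary part of the logarithmic derivative of $y_jN/\Pi$ at $M_j$. It gives

$$
\operatorname{Im}\sum_{k\ne j}\frac{A_k/A_j}{M_j-M_k}=\sum_i\frac{\operatorname{Im}\lambda_i}{|M_j-\lambda_i|^2}.
$$

Subtracting the same relation for $N^\Lambda$ and using $|A_j^\Lambda|=|A_j|$ yields (14).

So $Q_\Lambda>0$ as soon as (14) is non-zero for one $j$. For non-empty $\Lambda$, the sum on the right of (14) is a non-zero rational function of $M_j$ with at most $2|\Lambda|-2$ zeros. The condition therefore holds automatically if $2|\Lambda|\le n+1$. In particular it holds for every false solution when $n=2$ or $3$.

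The total expected number of events is

$$
N_{\rm ev}=\frac{\pi L}{\varepsilon}\,\big(V+o(1)\big),\qquad V=\sum_j\frac{w(M_j)|A_j|^2}{G_j(M_j)} .
$$

Hence at a false minimum

$$
\Delta=N_{\rm ev}\,\varepsilon^3\Big(\frac{Q_\Lambda}{\pi V}+o(1)\Big). \tag{15}
$$

The Kullback–Leibler divergence between the two Poisson distributions is $\Delta/2$. By Pinsker's inequality [11], the two error probabilities of any test between the true and the false solution add up to at least $1-\sqrt\Delta/2$. Thus, with a fixed luminosity profile, no method can select the true solution when $N_{\rm ev}\ll\varepsilon^{-3}$.

## 6. Conclusion

The removal of degeneracy asserted in [1] has been proved for any number of resonances and all admissible parameter values in two cases: a common non-algebraic width law, and Gounaris–Sakurai amplitudes. An unknown polynomial background does not affect either result.

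As a general statement the assertion is false, since the S-wave law admits exponentially many exact solutions. For other algebraic laws, including the power $3/4$, uniqueness at arbitrary widths is not proved here. For these laws Result 4 gives uniqueness within $\Theta$ for sufficiently narrow resonances, whenever all false solutions have $Q_\Lambda>0$.

The small $\chi^2$ differences found in earlier fits have been given a quantitative form. All $2^{n-1}$ solutions survive as local minima of the mean $\chi^2$, and their leading excess is obtained from the linear least-squares problem (13). When $Q_\Lambda>0$ and the luminosity profile is fixed, the number of events needed to reach a given mean excess grows as the inverse cube of the widths.

## Appendix A. Minimization over all parameters

Put $L=1$. From $\ln t\le2(\sqrt t-1)$ and (9),

$$
\Delta(\theta_x)\ge2\int_Iw\,\big(|F_x|-|F|\big)^2ds . \tag{A1}
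$$

For a trial point introduce $\mu_j=(M_{jx}-M_j)/\varepsilon$ and the profile of the $j$-th peak,

$$
\Phi_{jx}(\tau)=\varepsilon\,|F_x(M_j+\varepsilon\tau)|,\qquad |\tau|\le1 .
$$

If the moduli of two amplitudes are at distance $d$ in $L^2(I)$, their profiles are at distance at most $\varepsilon^{1/2}d$ in $L^2[-1,1]$.

**Location of the minima.** Let $\varepsilon\to0$ along a sequence, with $\theta_x\in\Theta$ and $\Delta(\theta_x)\to0$. Pass to a subsequence on which $\theta_x$ converges. By (A1) and Fatou's lemma, the two limiting zero-width amplitudes have equal moduli. Their poles give $M_{jx}\to M_j$. Factorization of $N\bar N$ then shows that the limiting couplings are $A^\Lambda$, up to the common phase, for some $\Lambda$.

The profiles $\Phi_{jx}$ must converge to $|A_j|/|\tau+iG_j(M_j)|$. If $|\mu_j|\to\infty$ on a subsequence, they would instead converge to zero. So $\mu_j$ is bounded, and any limiting values satisfy

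$$
|\tau-\mu_j+i\gamma_{jx}g_j(M_j)|=|\tau+i\gamma_jg_j(M_j)|,\qquad|\tau|\le1 .
$$

Thus $\mu_j\to0$ and $\gamma_{jx}\to\gamma_j$, so that $\theta_x\to\theta^\Lambda$. This proves item 1 of Result 4.

By Fatou's lemma $\Delta$ is lower semicontinuous, so it has a minimum on the closure of $U_\Lambda$. This minimum is $O(\varepsilon^2)$ by (12). By item 1 it lies inside $U_\Lambda$.

**Local estimate.** Use the coordinates $\zeta=(|A_{jx}|,\mu_j,\gamma_{jx})_{j=1}^n$ and the phases $\varphi=(\arg A_{jx})_{j=2}^n$. Consider two sequences of trial points that both converge to $\theta^\Lambda$ with $\mu_j\to0$. Let $\delta\zeta$ and $\delta\varphi$ be the differences of their coordinates. Let $d$ be the $L^2(I)$ distance between the moduli of their amplitudes.

Near the limiting point, $\Phi_{jx}$ converges uniformly, together with its first derivatives in $\zeta$, to

$$
\frac{|A_{jx}|}{|\tau-\mu_j+i\gamma_{jx}g_j(M_j)|}.
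$$

Its derivatives in $\varphi$ are $O(\varepsilon)$, because the phases enter only through the other resonances.

Put $b=G_j(M_j)$. At the limiting point the three non-zero derivatives of the limit are proportional to

$$
(\tau^2+b^2)^{-1/2},\qquad \tau(\tau^2+b^2)^{-3/2},\qquad(\tau^2+b^2)^{-3/2}.
$$

These functions are linearly independent. Integrating the derivatives along the segment between the two points, and summing over $j$, we get for small $\varepsilon$

$$
|\delta\zeta|\le C\big(\varepsilon^{1/2}d+\varepsilon|\delta\varphi|\big).
$$

Next take a fixed closed subinterval of $I$ that contains none of the $M_j$. There $|F_x|$ has bounded derivatives in $\zeta$. Its differential in $\varphi$ converges to

$$
\frac{\operatorname{Re}\big(\overline{N^\Lambda}\,\nu\big)}{|N|\,|\Pi|},\qquad \nu=\sum_k iA_k^\Lambda\,\delta\varphi_k\prod_{l\ne k}y_l,\qquad \delta\varphi_1=0 .
$$

This differential is injective, since the kernel of (11) corresponds to a common phase. Hence $|\delta\varphi|\le C(d+|\delta\zeta|)$. Together the two estimates give

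$$
|\delta\varphi|\le C'd,\qquad|\delta\zeta|\le C'\varepsilon^{1/2}d . \tag{A2}
$$

Apply (A2) to the true point and to a sequence of zeros of $\Delta$ in $U_\varnothing$. Then $d=0$, which proves item 3.

**Lower bound.** Apply (A2) to the minimizer in $U_\Lambda$ and to the trial point (12) with $R=0$. Both have $\Delta=O(\varepsilon^2)$, so $d=O(\varepsilon)$ by (A1). Therefore $\delta\varphi=O(\varepsilon)$ and $\delta\zeta=O(\varepsilon^{3/2})$.

From any sequence $\varepsilon\to0$, choose a subsequence on which $\delta\varphi_k/\varepsilon\to\beta_k$. At every fixed $s$ different from the $M_j$, the two cross sections then differ by

$$
\frac{2\varepsilon\operatorname{Re}\big(\overline{N^\Lambda}\,\nu\big)}{\Pi^2}+o(\varepsilon),\qquad \nu=\sum_k i\beta_kA_k^\Lambda\prod_{l\ne k}y_l .
$$

Since $\nu(M_j)=i\beta_jN^\Lambda(M_j)$, the real polynomial $2\operatorname{Re}(\overline{N^\Lambda}\nu)$ vanishes at every $M_j$. It therefore equals $-\Pi R$ with $\deg R\le n-2$.

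Combining this with (12), we find that the minimizer satisfies

$$
\frac{\sigma_x-\sigma}{\varepsilon}\to\frac{Y_\Lambda-R}{\Pi},\qquad \sigma\to\frac{|N|^2}{\Pi^2}
$$

almost everywhere. The integrand of (9) is non-negative, so Fatou's lemma gives

$$
\liminf\frac{\Delta}{\varepsilon^2}\ge\int_I\frac{w\,(Y_\Lambda-R)^2}{|N|^2}\,ds\ge Q_\Lambda .
$$

This matches the upper bound of Section 5.1 and proves item 2.
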